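\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ja}{\langle\alpha\rangle}

\begin{document}

\title{\normalsize\bf SHARP GEVREY WELL-POSEDNESS OF THE BOUNDARY LAYER EQUATIONS FOR INHOMOGENEOUS AND NON-NEWTONIAN FLUIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
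We prove that the two and three dimensional boundary layer equations of an incompressible fluid with variable density and a nondegenerate nonlinear stress law are locally well-posed for large Gevrey data, without monotonicity. The Gevrey index is $2$ if the stress is parallel to the shear, and $3/2$ otherwise. For every stress law, the linearized equations around a suitable shear flow have a growth rate that matches this index.
\end{abstract}

\section{Introduction}

In this paper we study the unsteady boundary layer of an incompressible fluid whose density need not be constant and whose stress need not be Newtonian. Let $d\in\{1,2\}$ and $(x,z)\in\Omega=\mathbb T^d\times(0,\infty)$. The density $\rho$, the tangential velocity $u\in\R^d$ and the normal velocity $w$ satisfy
\begin{equation}\label{bl}
\left\{
\begin{aligned}
&\p_t\rho+u\cdot\nabla\rho+w\p_z\rho=0,\\
&\rho(\p_tu+u\cdot\nabla u+w\p_zu)+P=\p_z\big(S(\rho,\p_zu)\big),\\
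&\dv u+\p_zw=0,\\
&(u,w)|_{z=0}=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\nabla$ and $\dv$ act on $x$, and $P(t,x)$ is the given pressure gradient. As $z\to\infty$, the solution should match an outer flow $(\rho^e,u^e)(t,x)$, which obeys
\begin{equation}\label{bern}
\p_t\rho^e+u^e\cdot\nabla\rho^e=0,\qquad\rho^e(\p_tu^e+u^e\cdot\nabla u^e)+P=0.
\end{equation}
On the shear stress $S:(0,\infty)\times\R^d\to\R^d$ we always assume that
\begin{equation}\label{law}
S(\rho,0)=0,\qquad A(\rho,\om)\xi\cdot\xi>0\quad\text{for }\xi\ne0,\qquad\text{where }A=\p_\om S.
\end{equation}
The choice $S=\om$ gives the inhomogeneous Prandtl equations. Generalized Newtonian fluids have $S=\mu(\rho,|\om|^2)\om$; an example is the Carreau law $\mu=(1+|\om|^2)^{(n-1)/2}$ with any $n>0$. A constant matrix $A$ which is not scalar describes a viscosity that depends on the direction of the shear.

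The normal velocity costs one tangential derivative of $u$, and there is no tangential diffusion to compensate. For a Newtonian fluid of constant density this loss is well understood. In two dimensions, monotone data give local solutions of finite regularity; see Oleinik and Samokhin \cite{OS}, and \cite{AWXY,MW} for energy methods. Analytic data were treated by Sammartino and Caflisch \cite{SC}. G\'erard-Varet and Dormy \cite{GVD} found that perturbations of a non-monotone shear flow can grow at the rate $|k|^{1/2}$ at tangential frequency $k$, which identifies $2$ as the critical Gevrey index. After \cite{GVM,LY}, well-posedness in this class with no structural assumption was proved by Dietert and G\'erard-Varet \cite{DGV}. In three dimensions even monotone flows can be unstable \cite{LWY}, and the Gevrey-2 theorem is due to Li, Masmoudi and Yang \cite{LMY}. There are extensions to systems with an additional diffusing field: Li and Yang \cite{LYm} obtained the index $3/2$ for MHD layers, and Wang and Zhao \cite{WZ} the index $2$ for compressible layers with heat conduction.

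Much less is known about \eqref{bl}. For variable density and $S=\om$, Gao, Peng and Yao \cite{GPY} proved local well-posedness in Sobolev spaces with a constant outer flow. For constant density, pseudo-plastic power laws were treated in \cite[Chapter 8]{OS} and by Wu and Tan \cite{WT}, and dilatant ones by Zhang and Wu \cite{ZW}. All these results are two dimensional and require $\p_zu_0>0$. To our knowledge, the solvability of \eqref{bl} for general non-monotone data, or for general three dimensional data, was open both for variable density and for nonlinear stress.

We solve this problem for all sufficiently regular laws satisfying \eqref{law}. The critical index turns out to depend on the law. To state the result we need the following definition.

\begin{definition}
Let $Z_0=z\p_z$, $Z_j=\p_{x_j}$ for $1\le j\le d$, and $Z^\al=Z_0^{\al_0}\cdots Z_d^{\al_d}$. A function on $\Omega$ or on $[0,T]\times\Omega$ belongs to $G^\sigma$ if $\|Z^\al f\|_{L^\infty}\le C^{|\al|+1}|\al|!^\sigma$ for some $C$ and all $\al$.

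The law $S$ is \emph{collinear} if $S(\rho,\om)$ is parallel to $\om$ for all $(\rho,\om)$. We put $\sigma_S=2$ if $S$ is collinear, and $\sigma_S=3/2$ otherwise.
\end{definition}

Every law is collinear when $d=1$, and so is every generalized Newtonian law when $d=2$. Our main result is the following.

\begin{theorem}\label{main}
Let $1\le\sigma\le\sigma_S$, let $S$ be locally of Gevrey class $\sigma$, and let $P,\p_tP\in G^\sigma$. Suppose that $\p_z^ju_0\in G^\sigma$ for $j\le4$, that $\p_z^j\rho_0\in G^\sigma$ for $j\le3$, that $\inf\rho_0>0$, and that
\begin{equation}\label{comp}
u_0|_{z=0}=0,\qquad\p_z\big(S(\rho_0,\p_zu_0)\big)\big|_{z=0}=P|_{t=0}.
\end{equation}
Then for some $T>0$ the system \eqref{bl} has a unique solution on $[0,T]$ in the class
\begin{equation}\label{class}
\rho,\ \p_z\rho,\ u,\ \p_zu,\ \p_z^2u\in G^\sigma,\qquad\inf\rho>0.
\end{equation}
If $(\rho^e,u^e)$ is a $C^1$ solution of \eqref{bern} with $\rho^e>0$, and $(\rho,u)\to(\rho^e,u^e)$ uniformly as $z\to\infty$ at $t=0$, then this convergence holds uniformly on $[0,T]$.
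\end{theorem}

For the optimality of $\sigma_S$, consider a shear solution $(\rho,u,w)=(\rho_*,U(t,z),0)$ with constant $\rho_*$ and $P$. The linearized equation for a velocity perturbation $e^{ik\cdot x}v(t,z)$ is $\cL_kv=0$, where
\[
\cL_kv=\p_tv+i(k\cdot U)v-i\p_zU\int_0^zk\cdot v\,dz'-\rho_*^{-1}\p_z\big(A(\rho_*,\p_zU)\p_zv\big).
\]

\begin{theorem}\label{sharp}
Let $S$ be locally of Gevrey class $\sigma_S$.

{\rm(i)} There are a shear solution given by Theorem \ref{main} and a number $c_*>0$ with the following property. For no $m\in\mathbb N$ and $C,T>0$ does the inequality
\begin{equation}\label{false}
\|v(t)\|_{L^2(0,2)}\le C|k|^me^{c_*|k|^{1/\sigma_S}t}\Big(\|v(0)\|_{W^{m,\infty}}+\sup_{[0,t]}\|\cL_kv\|_{W^{m,\infty}}\Big)
\end{equation}
hold for all $k\in\mathbb Z^d\setminus\{0\}$, all $t\le T$ and all smooth $v$ vanishing near $z=0$.

{\rm(ii)} If $S$ is not collinear, there are a Couette flow $U=z\om_*$, a vector $k_0\in\mathbb Z^2$, a number $\lambda>0$ and a bounded smooth $V\not\equiv0$ with $V(0)=0$, such that $v=e^{\lambda n^{2/3}t}V(n^{1/3}z)$ solves $\cL_{nk_0}v=0$ for every $n\ge1$.
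\end{theorem}

We add three comments.
\begin{itemize}
\item Part (i) excludes, for every $\sigma>\sigma_S$, a Gevrey-$\sigma$ estimate whose radius decreases linearly in time. This is optimality in the sense of \cite{GVD}; see \cite{DK2} for its relation to nonexistence. Part (ii) gives exact growing modes, around an unbounded flow. Both statements concern the linearized equations, and we do not claim nonlinear nonexistence.
\item Pure power laws with exponent $n\ne1$ are degenerate or singular at $\om=0$, and are not covered.
\item We assume Gevrey regularity for $z\p_z$ as well as for $\p_x$. This is natural here, since the flow tilts the level sets of the density and nothing smooths them. For the classical Prandtl equations, \cite{DGV,LMY} need only finitely many normal derivatives.
\end{itemize}

The proof uses an auxiliary function of the type introduced in \cite{DGV,LMY}. Two features of \eqref{bl} stand in the way: the velocity diffuses through a matrix that depends on the solution, and the density does not diffuse at all. For a collinear law the shear $\p_zu$ is an eigenvector of this matrix, and the cancellation survives if the auxiliary function diffuses with the corresponding eigenvalue. The mismatch in the density equation is then paid for by the dissipation of the auxiliary function. We apply the cancellation only to the linearized system and pass to \eqref{bl} by Newton's method, so that all other estimates may lose finitely many derivatives.

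Theorem \ref{main} follows from the more precise Theorem \ref{precise} below. Theorem \ref{sharp} is proved in Section \ref{secsharp}.

\section{Notations and precise form of the main theorem}

\subsection{Notations}

We write $\om=\p_zu$, and
\[
If(z)=\int_0^1f(yz)\,dy,\qquad I_1f(z)=\int_0^1yf(yz)\,dy.
\]
These operators commute with $Z=(Z_0,\dots,Z_d)$, and $\p_zI=I_1\p_z$. Put
\[
w[u]=-zI\dv u,\qquad c=c[u]=(-I\dv u,\,u),\qquad D=\p_t+c\cdot Z.
\]
Thus $D$ is the material derivative. The first component of $c$ is denoted by $c_0$. With $M=A/\rho$ and $b=\p_\rho S/\rho$, evaluated at $(\rho,\om)$, the equations for $W=(\rho,u)$ become
\[
\cN(W):=(D\rho,\ Du-\Phi)=0,\qquad\Phi=M\p_z^2u+b\,\p_z\rho-P/\rho.
\]

Let $\theta_R(z)=R^{-1/2}(1+z/R)^{-1}$ for $R\ge1$. Besides $L^\infty$, we use the following norms on $(0,T)\times\Omega$:
\begin{gather*}
\|f\|_{X_p}=\sup_{R\ge1}\|\theta_Rf\|_{L^p(0,T;L^2(\Omega))}\quad(p=2,\infty),\qquad\|f\|_Y=\|f\|_{L^2(0,T;L^\infty(\Omega))},\\
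\|f\|_\cC=\|f\|_{L^\infty}+\sup_{t\ne t'}|t-t'|^{-1/4}\|f(t)-f(t')\|_{L^\infty(\Omega)}.
\end{gather*}
The norm $\widetilde X_p$ is defined like $X_p$, with the single weight $(1+z)^{-2}$. All these weights $\theta$ are decreasing, uniformly bounded in $L^2$, and satisfy $(1+z)|\theta'|\le2\theta$. The energy estimates use nothing else about them, and so hold in $\widetilde X_p$ as well.

The parameters $\tau,\beta,T$ always satisfy $0<\tau\le1\le\beta$ and $\beta T^{3/4}\le1$. We call $\tau$ the radius. With $\ja=1+|\al|$, define
\[
m_\al(t)=\frac{(\tau e^{-\beta t})^{|\al|}}{\al!\,|\al|!^{\sigma-1}},\qquad f_\al=m_\al Z^\al f,\qquad\|f\|_{B,s}=\sum_\al\ja^s\|f_\al\|_B,
\]
where $B$ is any of the spaces above. The same sum restricted to $|\al|\le n$ is denoted by $\|f\|^{(n)}_{B,s}$, and restricted to $\al\ne0$ by $[f]_{B,s}$.

If $\|f\|_{L^\infty,0}<\infty$, then $f\in G^\sigma$. Conversely, since $\|m_\al\|_\cC\le\ja m_\al(0)$, for small $\tau$ we have
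\begin{equation}\label{small}
\begin{gathered}
{}[f]_{L^\infty,s}\le C\tau\ \text{ if }f\in G^\sigma,\qquad[f]_{\cC,s}\le C\tau\ \text{ if }f,\p_tf\in G^\sigma,\\
\|f\|_{\cC,0}\le CT^{3/4}\ \text{ if }\p_tf\in G^\sigma\text{ and }f|_{t=0}=0.
\end{gathered}
\end{equation}
Here $C$ depends on $s$ and on the Gevrey bounds of $f$, but not on $\tau,\beta,T$.

Finally, for a pair $(q,v)$ and a source $f=(f_1,f_2)$ we put
\begin{gather*}
\Pi(q,v)=(q,\ \p_tq,\ \p_zq,\ \p_t\p_zq,\ v,\ \p_tv,\ \p_zv,\ \p_z^2v),\\
\|(q,v)\|_{\E,s}=\|\Pi(q,v)\|_{\cC,s},\qquad\|f\|_{\F,s}=\|(f_1,\p_zf_1,f_2)\|_{\cC,s}.
\end{gather*}
Elements of $\E$ are required to satisfy $\Pi(q,v)|_{t=0}=0$ and $v|_{z=0}=0$. Elements of $\F$ vanish at $t=0$.

\subsection{Precise form of the main theorem}

Let $W^0=(\rho_0+t\rho_1,\,u_0+tu_1)$, where $(\rho_1,u_1)$ is the value of $\p_t(\rho,u)$ at $t=0$ dictated by the equations. Under the hypotheses of Theorem \ref{main}, $\Pi W^0$ and $\p_t\Pi W^0$ belong to $G^\sigma$. By \eqref{comp}, $u_0+tu_1$ vanishes at $z=0$.

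\begin{theorem}\label{precise}
Assume the hypotheses of Theorem \ref{main}.

{\rm(i)} For every sufficiently small $\tau$ there are $\beta$ and $C$ such that, for all small $T$, the system \eqref{bl} has a solution $W\in W^0+\E$ with $\|W-W^0\|_{\E,0}\le CT^{3/4}$ at radius $\tau/2$.

{\rm(ii)} Let $W_1,W_2$ be solutions in the class \eqref{class}, with possibly different initial data. There are $\tau,\beta,T,C$, depending only on $S$, $P$ and the bounds in \eqref{class}, such that
\[
\|W_1-W_2\|_{\widetilde X_\infty,1}\le C\big\|\Pi\big((W_1-W_2)|_{t=0}\big)\big\|_{L^\infty,4}.
\]
On the right, the difference of the data is regarded as a function independent of $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{precise}]
Part (i) gives existence. Part (ii), applied on successive intervals of fixed length, gives uniqueness. For the behavior at infinity, write
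\begin{align*}
D(\rho-\rho^e)&=-(u-u^e)\cdot\nabla\rho^e,\\
D(u-u^e)&=-(u-u^e)\cdot\nabla u^e-P\Big(\frac1\rho-\frac1{\rho^e}\Big)+\frac{Z_0(S(\rho,\om))}{z\rho}.
\end{align*}
The last term is $O(1/z)$. Since $c_0$ is bounded, $z$ changes only by a bounded factor along a characteristic of $D$. Gronwall's inequality along characteristics gives the convergence.
\end{proof}

\section{The linearized system and the proof of Theorem \ref{precise}}

We first rewrite the linearized system in terms of an auxiliary function and two good unknowns. We then state three propositions about it and deduce Theorem \ref{precise}. The propositions are proved in Sections \ref{secgood} and \ref{secnormal}.

\subsection{The auxiliary function and the good unknowns}

Let $W=(\rho,u)$ be given; it need not solve \eqref{bl}. Consider
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&Dq+c[v]\cdot Z\rho=f_1,\\
&Dv+c[v]\cdot Zu-M\p_z^2v-b\,\p_zq-a_1\p_zv-a_2q=f_2,\\
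&(q,v)|_{t=0}=0,\qquad v|_{z=0}=0.
\end{aligned}\right.
\end{equation}
For $a_1=\p_\om\Phi$ and $a_2=\p_\rho\Phi$ this is $\cN'(W)(q,v)=f$. We allow general $a_1,a_2$ in order to treat differences of solutions too. Differentiating the first equation in $z$ gives
\begin{equation}\label{qz}
(D+c_0)\p_zq=\p_zf_1-\p_zc\cdot Zq-\p_zc[v]\cdot Z\rho-c[v]\cdot\p_zZ\rho.
\end{equation}

If $S$ is collinear, its first component $S_1$ vanishes where $\om_1=0$. Hence $S=\mu(\rho,\om)\om$, where $\mu=S_1/\om_1$ has the same Gevrey regularity as $S$. We then set $\kappa=(\mu+\om\cdot\p_\om\mu)/\rho$. It satisfies $M\om=\kappa\om$, and is positive by \eqref{law} and continuity. If $S$ is not collinear we set $\kappa=1$. In both cases let
\[
\Gamma=\kappa\om-M\om,\qquad\text{so that }\Gamma=0\text{ for a collinear law}.
\]
Following \cite{DGV,LMY}, but with the diffusivity $\kappa$, define $\zeta$ by
\begin{equation}\label{zeta}
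D\zeta-\kappa\p_z^2\zeta=w[v],\qquad\zeta|_{t=0}=\zeta|_{z=0}=0.
\end{equation}
Put $H=\p_z\zeta$ and $J=IH=\zeta/z$. The good unknowns are
\begin{equation}\label{good}
g=v+\zeta\om=v+JZ_0u,\qquad r=q+\zeta\p_z\rho=q+JZ_0\rho.
\end{equation}
Their normal derivatives are
\begin{equation}\label{goodz}
\begin{gathered}
\p_zg=\p_zv+H\om+JZ_0\om,\qquad\p_zr=\p_zq+H\p_z\rho+JZ_0\p_z\rho,\\
\p_z^2g=\p_z^2v+\om\,\p_zH+2H\p_z\om+JZ_0\p_z\om.
\end{gathered}
\end{equation}
For $\varphi=u$ or $\rho$ we also have
\[
c[v]\cdot Z\varphi=v\cdot\nabla\varphi+w[v]\p_z\varphi,\qquad
D(\zeta\p_z\varphi)=(w[v]+\kappa\p_zH)\p_z\varphi+J(D-c_0)Z_0\varphi.
\]
Therefore $w[v]$ drops out of the equations for $g$ and $r$. Moreover,
\begin{equation}\label{ident}
\begin{aligned}
\p_z(D\zeta-w[v])&=DH+\om\cdot\nabla\zeta-H\dv u+\dv v\\
&=DH+\dv g-H\dv u-JZ_0\dv u.
\end{aligned}
\end{equation}
We arrive at the system
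\begin{equation}\label{sys}
\left\{
\begin{aligned}
&Dg-\p_z(M\p_zg+br+\Gamma H)=f_2+\mathcal R_1(g,\p_zg,H,J,r),\\
&DH-\p_z(\kappa\p_zH)=-\dv g+H\dv u+JZ_0\dv u,\\
&Dr=f_1+\kappa\,\p_z\rho\,\p_zH+\mathcal R_2(g,J),\\
&(g,H,r)|_{t=0}=0,\qquad g|_{z=0}=0,\qquad\p_zH|_{z=0}=0.
\end{aligned}\right.
\end{equation}
Here $\mathcal R_1$ and $\mathcal R_2$ are the pointwise linear expressions
\begin{align*}
\mathcal R_1={}&-v\cdot\nabla u+a_1\p_zv+a_2q-b(H\p_z\rho+JZ_0\p_z\rho)+J(D-c_0)Z_0u\\
&-M(2H\p_z\om+JZ_0\p_z\om)-(\p_zM)\p_zg-(\p_zb)r-(\p_z\Gamma)H,\\
\mathcal R_2={}&-v\cdot\nabla\rho+J(D-c_0)Z_0\rho,
\end{align*}
in which $v$, $\p_zv$ and $q$ are eliminated by \eqref{good} and \eqref{goodz}.

The computation can be reversed. Given a weak solution of \eqref{sys} with $J=IH$, put $\zeta=zJ$ and define $(q,v)$ by \eqref{good}. Test the equation for $H$ with $\int_z^\infty\varphi\,dz'$, where $\varphi$ is compactly supported in $z>0$; the Neumann condition permits this. By \eqref{ident}, the result is \eqref{zeta}. Hence $(q,v)$ solves \eqref{lin}. Since these test functions are dense, \eqref{zeta} also implies the weak form of the Neumann problem.

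\subsection{Assumptions on the coefficients}

By a \emph{coefficient} we mean one of $c,M,\p_zM,\kappa,\p_z\kappa$, or one of the finitely many functions that multiply the unknowns in \eqref{lin}--\eqref{sys}. Fix $N=60$. For $B=L^\infty$ or $B=\cC$, we assume that every coefficient $a$ satisfies
\begin{equation}\label{ass}
\|a\|_B\le K,\quad[a]_{B,N}\le\delta,\qquad\text{and that}\qquad\tau\le\delta,\quad M\xi\cdot\xi\ge\frac{|\xi|^2}K,\quad\kappa\ge\frac1K.
\end{equation}
It is always understood that $\delta\le\delta_0$, $\beta\tau\ge\beta_0$ and $T\le T_0$, where $\delta_0,\beta_0,T_0$ depend only on $K$ and are fixed in the proofs. In view of \eqref{small}, the smallness of $\delta$ restricts the radius and not the size of $W$.

\subsection{Estimates for the linearized system}

In the following propositions, $C$ depends on $K$, $\beta$ and a lower bound for $\tau$, but not on $T$.

\begin{proposition}[Energy estimate]\label{p1}
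Assume \eqref{ass} with $B=L^\infty$, and let $2\le s\le N$. If $\|f\|_{X_2,s}<\infty$, then \eqref{lin} has a solution such that
\[
\|(q,v)\|_{X_\infty,s-1}+\|\p_zv\|_{X_2,s-1}\le C\|f\|_{X_2,s}.
\]
\end{proposition}

\begin{proposition}[Normal and time derivatives]\label{p2}
Assume \eqref{ass} with $B=\cC$. If $f\in\F$ and $\|f\|_{\F,N}<\infty$, then this solution belongs to $\E$, and
\[
\|(q,v)\|_{\E,0}\le C\|f\|_{\F,N}.
\]
\end{proposition}

\begin{proposition}[A priori estimate]\label{p3}
Assume \eqref{ass} with $B=L^\infty$. Every solution of \eqref{lin} with $\|\Pi(q,v)\|_{L^\infty,N}<\infty$ satisfies
\[
\|(q,v)\|_{\widetilde X_\infty,1}\le C\|f\|_{\widetilde X_2,2}.
\]
\end{proposition}

\subsection{End of the proof of Theorem \ref{precise}}

We use the product and composition estimates of Lemmas \ref{calc} and \ref{compo} below.

\medskip
\noindent{\bf Proof of (i).} We apply Newton's method in a scale of spaces, in the manner of \cite{Nir}. Let $\mathbf W$ be the vector formed by $P$ and by $Z^\gamma\Pi W$, $IZ^\gamma\Pi W$, $I_1Z^\gamma\Pi W$ for $|\gamma|\le2$. Every coefficient of the linearization at $W$ is a fixed function of $\mathbf W$, locally of Gevrey class $\sigma$ on $\{\rho>0\}$. The vector $\mathbf W^0$ is bounded in $\cC$, and $[\mathbf W^0]_{\cC,N}\le C\tau$ by \eqref{small}. Suppose that, at some radius in $[\tau/2,\tau]$,
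\begin{equation}\label{ball}
\|W-W^0\|_{\E,N+4}\le\tau^4.
\end{equation}
Then $\|\mathbf W-\mathbf W^0\|_{\cC,N}\le C\tau^2$, and $\rho\ge\frac12\inf\rho_0$ if $\tau$ and $T$ are small. By Lemma \ref{compo}, \eqref{ass} holds at this radius with $B=\cC$ and $\delta=C\tau$, where $C$ and $K$ depend only on the data. Fix $\tau$ so small that $\delta\le\delta_0$, and fix $\beta=2\beta_0/\tau$. From now on constants may depend on $\tau$ and $\beta$, but not on $T$ or $n$.

Let $\tau_n=(1+2^{-n})\tau/2$, and indicate the radius by a superscript. Since $\tau_{n+1}/\tau_n\le1-2^{-n-2}$,
\begin{equation}\label{cauchy}
\|f\|^{\tau_{n+1}}_{B,s}\le C_s2^{ns}\|f\|^{\tau_n}_{B,0}.
\end{equation}
Suppose that $W^n\in W^0+\E$ satisfies \eqref{ball} at radius $\tau_{2n}$. Then $\cN(W^n)$ vanishes at $t=0$. Put $\varepsilon_n=\|\cN(W^n)\|^{\tau_{2n}}_{\F,0}$, and note that $\varepsilon_0\le CT^{3/4}$ by \eqref{small}. Proposition \ref{p2} at radius $\tau_{2n+1}$ provides $V^n=(q,v)\in\E$ with $\cN'(W^n)V^n=-\cN(W^n)$. Using \eqref{cauchy} twice, we get
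\[
\|V^n\|^{\tau_{2n+2}}_{\E,N+4}\le C_1^{n+1}\varepsilon_n.
\]
Set $W^{n+1}=W^n+V^n$. As $c[u]$ is linear in $u$,
\[
\cN(W^{n+1})=\big(c[v]\cdot Zq,\ c[v]\cdot Zv-Q\big),
\]
where $Q$ is the Taylor remainder of $\Phi$, a quadratic form in $(q,\p_zq,\p_zv,\p_z^2v)$. If $W^{n+1}$ satisfies \eqref{ball} at radius $\tau_{2n+2}$, the coefficients of $Q$ are bounded in $\|\cdot\|_{\cC,0}$ by Lemma \ref{compo}. Lemma \ref{calc} then gives
\[
\varepsilon_{n+1}\le C\big(\|V^n\|^{\tau_{2n+2}}_{\E,2}\big)^2\le C_2^{n+1}\varepsilon_n^2,
\]
and we may take $C_2\ge C_1\ge1$. Thus $C_2^{n+2}\varepsilon_n\le(C_2^2\varepsilon_0)^{2^n}$ as long as \eqref{ball} holds. For small $T$ it follows that
\[
\sum_{j\le n}C_1^{j+1}\varepsilon_j\le CT^{3/4}\le\tau^4.
\]
So $W^{n+1}$ does satisfy \eqref{ball}, and the induction continues. The series $\sum V^n$ converges in $\|\cdot\|_{\E,N+4}$ at radius $\tau/2$, and $W=W^0+\sum V^n$ is the required solution.

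\medskip
\noindent{\bf Proof of (ii).} By the equations, $\Pi W_1$ and $\Pi W_2$ belong to $G^\sigma$. Let $W=(W_1+W_2)/2$ and $(q,v)=W_1-W_2$. The transport terms are quadratic, so their difference is exactly their linearization at $W$. In $\Phi(W_j)$, replace $M$ and $b$ by their values at $W$. The errors are multiples of $(q,\p_zv)$ with coefficients in $G^\sigma$, and so is the difference of the pressure terms. Hence $(q,v)$ solves the two equations of \eqref{lin} with $f=0$ and some $a_1,a_2\in G^\sigma$.

By \eqref{small}, \eqref{ass} holds with $B=L^\infty$ for small $\tau$. Subtracting the initial value $(q_0,v_0)$ from $(q,v)$ produces a source with $\|f\|_{L^\infty,2}\le C\|\Pi(q_0,v_0)\|_{L^\infty,4}$. Proposition \ref{p3} completes the proof.\qed

\subsection{Preliminary lemmas}

In the first lemma, $B$ is any of our spaces. We put $B'=\cC$ if $B=\cC$, and $B'=L^\infty$ otherwise. For a family $h^\al$ we write $\Sigma_n(h^\al)=\sum_{|\al|\le n}\ja^s\|h^\al\|_B$.

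\begin{lemma}\label{calc}
Let $s\ge0$. The operators $I$ and $I_1$ have norm at most $2$ for $\|\cdot\|_{B,s}$. With $C$ depending only on $s$,
\begin{gather}
\|af\|_{B,s}\le\|a\|_{B',s}\|f\|_{B,s},\qquad\|Zf\|_{B,s}\le C\tau^{-1}\|f\|_{B,s+\sigma},\label{prod}\\
\Sigma_n\big((af)_\al-af_\al\big)\le[a]_{B',s}\|f\|^{(n-1)}_{B,s},\label{com1}\\
\Sigma_n\big((c\cdot Zf)_\al-c\cdot Zf_\al\big)\le C\tau^{-1}[c]_{B',s}\|f\|^{(n)}_{B,s+1},\label{com2}\\
\Sigma_n\big(\p_z^jf_\al-(\p_z^jf)_\al\big)\le C\tau\|\p_z^jf\|^{(n-1)}_{B,s}\qquad(j=1,2).\label{com3}
\end{gather}
Moreover, $(\p_zf)_\al=\p_z(f_\al+\tilde f^\al)$ with $\Sigma_n(\tilde f^\al)\le C\tau\|f\|^{(n-1)}_{B,s}$.
\end{lemma}

\begin{proof}
The weights are decreasing, so for $y\le1$ the map $f\mapsto f(y\,\cdot)$ has norm at most $y^{-1/2}$ on $B$. This gives the first claim. Next,
\[
(af)_\al=\sum_{\gamma\le\al}\binom{|\al|}{|\gamma|}^{1-\sigma}a_\gamma f_{\al-\gamma},\qquad
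(Z_jf)_\al=\frac{e^{\beta t}}\tau(\al_j+1)\ja^{\sigma-1}f_{\al+e_j}.
\]
Together with $\ja\le\langle\gamma\rangle\langle\al-\gamma\rangle$, these identities give \eqref{prod} and \eqref{com1}. They also give \eqref{com2}, since $\binom{|\al|}{|\gamma|}\ge\langle\al-\gamma\rangle$ for $\gamma\ne0$. Finally,
\[
\p_z^jZ_0^l=(Z_0+j)^l\p_z^j,\qquad Z_0^l\p_z=\p_z(Z_0-1)^l.
\]
Expanding these powers gives the Leibniz formula above, with $a_\gamma$ replaced by $j^{\gamma_0}m_\gamma$ or $(-1)^{\gamma_0}m_\gamma$ for $\gamma=\gamma_0e_0$, and by $0$ for other $\gamma$. The last two claims therefore follow like \eqref{com1}.
\end{proof}

\begin{lemma}\label{compo}
Let $B=L^\infty$ or $\cC$, and let $\Psi$ be of Gevrey class $\sigma$ near a compact convex set containing the range of $f$. If $\|f\|_B\le K$ and $[f]_{B,s}\le1/C$, then $\|\Psi(f)\|_B\le C$ and $[\Psi(f)]_{B,s}\le C[f]_{B,s}$. Here $C$ depends only on $\Psi$, the set and $K$.
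\end{lemma}

\begin{proof}
For $\al\ne0$, the formula of Fa\`a di Bruno reads
\[
\Psi(f)_\al=\sum_{n\ge1}\frac1{n!}\sum_{\substack{\gamma^1+\dots+\gamma^n=\al\\\gamma^i\ne0}}\Big(\frac{|\gamma^1|!\cdots|\gamma^n|!}{|\al|!}\Big)^{\sigma-1}\Psi^{(n)}(f)[f_{\gamma^1},\dots,f_{\gamma^n}].
\]
The fraction in parentheses is at most $1/n!$, and $\|\Psi^{(n)}(f)\|_B\le C_0^{n+1}n!^\sigma$. Hence $[\Psi(f)]_{B,s}\le\sum_{n\ge1}C_0^{n+1}[f]_{B,s}^n$.
\end{proof}

\section{Estimates of the auxiliary function and the good unknowns}\label{secgood}

In this section we prove Proposition \ref{p1}. Constants depend only on $K$. Put
\[
E_s(f)=\|f\|_{X_\infty,s}+\beta^{1/2}\|f\|_{X_2,s+1/2}.
\]

\subsection{Linear estimates}

\begin{lemma}\label{energy}
Assume \eqref{ass} with $B=L^\infty$. Let $1\le s\le N$, let $\Lambda=M$ or $\kappa$, and let $a,a'$ satisfy the bounds of a coefficient.

{\rm(i)} Consider
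\[
Df-\p_z(\Lambda\p_zf+h)=F+af+a'\p_zf,\qquad f|_{t=0}=0,
\]
with either $f=0$ or $\Lambda\p_zf+h=0$ at $z=0$. If the right side of \eqref{en1} is finite, there is a unique weak solution with $Z^\al f\in X_\infty$ and $\p_zZ^\al f\in X_2$ for all $\al$, and
\begin{equation}\label{en1}
E_s(f)+\|\p_zf\|_{X_2,s}\le C\big(\beta^{-1/2}\|F\|_{X_2,s-1/2}+\|h\|_{X_2,s}\big).
\end{equation}

{\rm(ii)} The solution of $Df=F+af$, $f|_{t=0}=0$, satisfies
\begin{equation}\label{en2}
E_s(f)\le C\beta^{-1/2}\|F\|_{X_2,s-1/2},\qquad\|f\|_{L^\infty,s}\le C\|F\|_{Y,s}.
\end{equation}
\end{lemma}

\begin{proof}
(i) The fields $Z$ are tangent to the boundary and preserve both weak formulations. Applying $m_\al Z^\al$ gives
\[
(D+\beta|\al|)f_\al-\p_z(\Lambda\p_zf_\al+h^\al)=F^\al,
\]
with the corresponding boundary condition. By Lemma \ref{calc},
\begin{align*}
\sum_{|\al|\le n}\ja^{s-1/2}\|F^\al\|_{X_2}&\le\|F\|_{X_2,s-1/2}+C\tau^{-1}\|f\|^{(n)}_{X_2,s+1/2}+C\|\p_zf\|^{(n)}_{X_2,s},\\
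\sum_{|\al|\le n}\ja^s\|h^\al\|_{X_2}&\le C\|h\|_{X_2,s}+C\delta\|\p_zf\|^{(n)}_{X_2,s}.
\end{align*}
Test with $\theta^2f_\al$, where $\theta$ is one of the weights. The field $(u,w[u])$ is divergence free and $|w[u]\theta'|\le C\theta$. So the transport term contributes at most $C\|\theta f_\al\|_{L^2}^2$. Since $\beta T\le1$, the inequalities of Young and Gronwall yield
\[
\|f_\al\|_{X_\infty}+(\beta\ja)^{1/2}\|f_\al\|_{X_2}+\|\p_zf_\al\|_{X_2}\le C\big((\beta\ja)^{-1/2}\|F^\al\|_{X_2}+\|h^\al\|_{X_2}\big).
\]
Multiply by $\ja^s$, sum over $|\al|\le n$, and use \eqref{com3}. The terms on the right that contain $f$ are at most $C((\beta\tau)^{-1}+\beta^{-1/2}+\delta)$ times the left side. We absorb them and let $n\to\infty$ to get \eqref{en1}. The estimate for $\al=0$ gives uniqueness.

For existence, add $-\epsilon\sum_{j=0}^dZ_j^2f$ to the left side. The term $c\cdot Zf$ is then of lower order, and Galerkin's method gives a weak solution in $L^2(\theta^2dx\,dz)$. Difference quotients for translations in $x$ and dilations in $z$ show, by induction on $|\al|$, that every $Z^\al f$ lies in the energy space. The added term commutes with $Z^\al$ and is bounded below by $-C\epsilon\|\theta f_\al\|_{L^2}^2$ in the energy identity. Thus \eqref{en1} holds uniformly in $\epsilon\le1$, and we pass to a weak limit.

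(ii) In the variables $(x,\log z)$ the field $c\cdot Z$ is bounded together with its derivatives. The solution is therefore unique and given by characteristics, and its truncated norms are finite. The first estimate follows as in (i). For the second, integration along characteristics gives
\[
\|f_\al\|_{L^\infty}\le\|F_\al\|_Y+\frac C{\beta\ja}\big\|(af)_\al+c\cdot Zf_\al-(c\cdot Zf)_\al\big\|_{L^\infty}.
\]
Sum as before, use \eqref{com2} with index $s-1$, and absorb.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

Let $s'=s+1-\sigma_S$. Thus $s'=s-1$ for a collinear law and $s'=s-1/2$ otherwise. We measure the three unknowns at different levels:
\[
\mathcal E=E_s(g)+\|\p_zg\|_{X_2,s}+E_{s'}(H)+\|\p_zH\|_{X_2,s'}+E_{s-1/2}(r).
\]
By Lemma \ref{calc}, $J=IH$ obeys the same bounds as $H$. The terms in the first equation of \eqref{sys} satisfy
\[
\|\mathcal R_1\|_{X_2,s-1/2}\le C\mathcal E,\qquad\|br+\Gamma H\|_{X_2,s}\le C\beta^{-1/2}\mathcal E.
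\]
For the last bound we used that either $\Gamma=0$ or $s'+1/2=s$. In the second equation, the condition $\sigma\le\sigma_S$ gives $s'-1/2+\sigma\le s+1/2$. Hence
\[
\|\dv g\|_{X_2,s'-1/2}\le C\tau^{-1}\|g\|_{X_2,s+1/2}\le C\tau^{-1}\beta^{-1/2}\mathcal E,
\]
and the other two terms are at most $C\mathcal E$ in this norm. In the third equation, $s-1\le s'$ gives
\[
\|\kappa\,\p_z\rho\,\p_zH+\mathcal R_2\|_{X_2,s-1}\le C\mathcal E.
\]

Now insert a given triple $(g,H,r)$ into these terms, and solve the three resulting equations by Lemma \ref{energy}. The norm $\mathcal E_{\rm new}$ of the new triple satisfies
\begin{equation}\label{contr}
\mathcal E_{\rm new}\le C\|f\|_{X_2,s}+C\big(\beta^{-1/2}+(\beta\tau)^{-1}\big)\mathcal E.
\end{equation}
For large $\beta_0$ this affine map is a contraction. Its fixed point solves \eqref{sys} and has $\mathcal E\le C\|f\|_{X_2,s}$. As shown after \eqref{sys}, it defines a solution of \eqref{lin}. The required estimate follows from \eqref{good} and \eqref{goodz}.\qed

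\section{Estimates of normal and time derivatives}\label{secnormal}

From here on a finite loss in the index $s$ is harmless. We can therefore move the transport term of a parabolic equation to the right side and regard $x$ as a parameter.

\subsection{A one dimensional estimate}

\begin{lemma}\label{oned}
Let $L=\p_t-\Lambda\p_z^2-a\p_z$, with $\Lambda,a,s$ as in Lemma \ref{energy}. Let $f$ have the regularity in Lemma \ref{energy}{\rm(i)} and vanish at $t=0$ and at $z=0$. Then
\begin{equation}\label{mr1}
\|(\p_tf,\p_z^2f)\|_{X_2,s}+\|\p_zf\|_{X_\infty,s}\le C\big(\|Lf\|_{X_2,s}+\beta\|f\|_{X_2,s+1}\big).
\end{equation}
If \eqref{ass} holds with $B=\cC$ and $Lf|_{t=0}=0$, then
\begin{equation}\label{mr2}
\|(\p_tf,\p_zf,\p_z^2f)\|_{\cC,s}\le C\big(\|Lf\|_{\cC,s}+\beta\|f\|_{\cC,s+1}\big).
\end{equation}
When the right side of \eqref{mr2} is finite, the functions on the left vanish at $t=0$.
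\end{lemma}

The proof is given in the Appendix.

\subsection{Proof of Proposition \ref{p2}}

We say that $\varphi$ is \emph{controlled in} $B$ if $\|\varphi\|_{B,s}\le C\|f\|_{\F,N}$. In Step $j$ this is asserted for $s=N-10j$. By \eqref{prod}, each field $Z$ costs at most $2$ in the index. By \eqref{com3}, we need not distinguish $\p_z\varphi_\al$ from $(\p_z\varphi)_\al$. Also, $\p_t\varphi_\al=(\p_t\varphi)_\al-\beta|\al|\varphi_\al$, which costs $1$.

\medskip
\noindent{\bf Step 1.} By Proposition \ref{p1}, $q$ and $v$ are controlled in $X_\infty$, and $\p_zv$ in $X_2$.

\medskip
\noindent{\bf Step 2.} Since $\p_zc[v]=(-I_1\dv\p_zv,\ \p_zv)$, the right side of \eqref{qz} is controlled in $X_2$. By \eqref{en2}, $\p_zq$ is controlled in $X_\infty$.

\medskip
\noindent{\bf Step 3.} Write the second equation of \eqref{lin} as
\begin{equation}\label{v1d}
\p_tv-M\p_z^2v-a_1\p_zv=F:=f_2-c\cdot Zv-c[v]\cdot Zu+b\,\p_zq+a_2q.
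\end{equation}
Then $F$ is controlled in $X_\infty$. By \eqref{mr1}, $\p_tv$ and $\p_z^2v$ are controlled in $X_2$, and $\p_zv$ in $X_\infty$. As $d\le2$, we have the Sobolev inequalities
\begin{align}
\sup_{z\ge1}|\varphi|&\le C\sup_{R\ge1}\sum_{|\gamma|\le2}\|\theta_RZ^\gamma\varphi\|_{L^2},\label{sob1}\\
\sup_{z\le1}|\varphi|&\le C\sum_{|\gamma|\le2}\|\theta_1\nabla^\gamma\varphi\|_{L^2}^{1/2}\,\|\theta_1\nabla^\gamma(\varphi,\p_z\varphi)\|_{L^2}^{1/2}.\label{sob2}
\end{align}
The first is obtained by rescaling $\mathbb T^d\times(R,2R)$.

In $\{z\ge1\}$ we have $\p_z=z^{-1}Z_0$. So \eqref{sob1} controls $v,\p_zv,\p_z^2v$ and $F$ in $L^\infty$ there, and \eqref{v1d} then controls $\p_tv$. In $\{z\le1\}$, apply \eqref{sob2} to $\p_zv_\al$ and to $v_\al(t)-v_\al(t')$. For the latter, the first factor is at most $|t-t'|^{1/4}\|\nabla^\gamma\p_tv_\al\|_{X_2}^{1/2}$. Altogether, $v$ is controlled in $\cC$ and $\p_zv$ in $Y$.

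\medskip
\noindent{\bf Step 4.} Apply the second estimate in \eqref{en2} to the equation for $q$, and then to \eqref{qz}. This controls $q$ and $\p_zq$ in $L^\infty$. The same equations control $\p_tq$ and $\p_t\p_zq$ in $Y$. Hence $q$ and $\p_zq$ are controlled in $\cC$, and they vanish at $t=0$.

\medskip
\noindent{\bf Step 5.} Now $F$ is controlled in $\cC$ and vanishes at $t=0$. By \eqref{mr2}, the same is true of $\p_tv$, $\p_zv$ and $\p_z^2v$. By \eqref{lin} and \eqref{qz}, it is then true of $\p_tq$ and $\p_t\p_zq$.\qed

\subsection{Proof of Proposition \ref{p3}}

We work in the spaces $\widetilde X_p$, which allow linear growth in $z$. Then $\|w[v]\|_{\widetilde X_2,N-2}$ is finite. Lemma \ref{energy}(i), with $\Lambda=\kappa$ and $a'=-\p_z\kappa$, gives a solution $\zeta$ of \eqref{zeta}. Apply \eqref{mr1} to $\p_t\zeta-\kappa\p_z^2\zeta=w[v]-c\cdot Z\zeta$. It shows that $\|H\|_{\widetilde X_\infty,N-4}$ and $\|\p_zH\|_{\widetilde X_2,N-4}$ are finite.

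The triple $(g,H,r)$ defined by \eqref{good} therefore solves \eqref{sys}, and has finite norm $\mathcal E$ for $s=2$. It is the fixed point of the map in \eqref{contr}, so $\mathcal E\le C\|f\|_{\widetilde X_2,2}$. We conclude by \eqref{good}.\qed

\section{Growing modes and the proof of Theorem \ref{sharp}}\label{secsharp}

\subsection{The equation for the displacement}

We use the Lagrangian displacement, in the spirit of van Dommelen and Shen \cite{VDS}, because its equation is local in $z$. In this section $D=\p_t+ik\cdot U$ and $M=A(\rho_*,\p_zU)/\rho_*$. For a smooth $\psi(t,z)\in\mathbb C^d$, put
\begin{equation}\label{disp}
\phi=-i\int_0^zk\cdot\psi\,dz',\qquad v=D\psi-\phi\,\p_zU.
\end{equation}
Then $-i\int_0^zk\cdot v\,dz'=D\phi$, as one sees by differentiating in $z$. Since $\p_t\p_zU=\p_z(M\p_z^2U)$, the terms containing $\phi$ cancel in $\cL_kv$, and
\begin{equation}\label{local}
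\cL_kv=\cM_k\psi:=D^2\psi-\p_z\Big(M\big(\p_zD\psi+i(k\cdot\psi)\p_zU\big)\Big)-i(k\cdot\psi)M\p_z^2U.
\end{equation}

As in \cite{GVD}, we choose a profile $U_0$ that hardly changes near the unstable layer. It will satisfy $U_0(0)=0$ and $\p_z(S(\rho_*,U_0'))=P$ on $[0,2]$, and will be extended to a compactly supported function of Gevrey class $\sigma_S$. Theorem \ref{main} gives a solution, which is a shear flow by uniqueness. The equation shows that $U$ is smooth for $z>0$ up to $t=0$, and that $\p_t^jU|_{t=0}=0$ on $(0,2)$ for all $j\ge1$.

Fix $\chi\in C_c^\infty((0,2))$ equal to $1$ on $[\frac12,\frac32]$. For $\ell>0$, let
\[
t_k=\ell|k|^{-1/\sigma_S}\log|k|.
\]
On $[0,t_k]\times\operatorname{supp}\chi$, the difference $U-U_0$ and its derivatives are $O(|k|^{-\infty})$. Each derivative of the functions $\psi$ below is bounded there by a power of $|k|$. So we may replace $U$ by $U_0$ in $\cM_k$, at the cost of an error $O(|k|^{-\infty})$.

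Given $m$ and $\ell$, we shall construct $\psi$ supported in $\operatorname{supp}\chi$, along a sequence $|k|\to\infty$, such that
\begin{equation}\label{quasi}
\sup_{[0,t_k]}\|\cM_k\psi\|_{W^{m,\infty}}\le C,\qquad\|v(0)\|_{W^{m,\infty}}\le C|k|^{m+2},\qquad\|v(t_k)\|_{L^2(0,2)}\ge\frac{|k|^{2c_*\ell}}C.
\end{equation}
Here $c_*$ does not depend on $m$ or $\ell$. This contradicts \eqref{false} as soon as $c_*\ell>2m+2$.

\subsection{Laws that are not collinear}

Since $S(\rho,\om)=\int_0^1A(\rho,y\om)\om\,dy$, there is $(\rho_*,\om_*)$ such that $A(\rho_*,\om_*)\om_*$ is not parallel to $\om_*$. This is an open condition, so we may assume that $\om_*$ has rational direction. Take $P=0$ and $U_0=z\om_*$ on $[0,2]$, and choose $k_0\in\mathbb Z^2$ with
\[
k_0\cdot\om_*=0,\qquad a_*:=-k_0\cdot M\om_*>0,\qquad\text{where now }M=A(\rho_*,\om_*)/\rho_*.
\]
For the flow $z\om_*$ and $k=nk_0$, we have
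\[
\cM_k\psi=\p_t^2\psi-M\p_t\p_z^2\psi-in(k_0\cdot\p_z\psi)M\om_*.
\]
The scaling $(t,z)\mapsto(n^{2/3}t,n^{1/3}z)$ reduces this operator to the case $n=1$. For $\hat\psi=(\lambda+\eta^2M)^{-1}M\om_*$, the formula for the inverse of a $2\times2$ matrix gives
\[
\cM_{k_0}\big(e^{\lambda t+i\eta z}\hat\psi\big)=e^{\lambda t+i\eta z}(\lambda+\eta\,k_0\cdot\hat\psi)M\om_*,\qquad
k_0\cdot\hat\psi=-\frac{\lambda a_*}{\det(\lambda+\eta^2M)}.
\]
We obtain a solution, with $k_0\cdot\hat\psi=-\lambda/\eta$, whenever $\eta\ne0$ and
\begin{equation}\label{disper}
\lambda^2+\lambda\eta^2\operatorname{tr}M+\eta^4\det M-a_*\eta=0.
\end{equation}
The trace and the determinant are positive by \eqref{law}.

For small $\eta>0$, \eqref{disper} has a simple positive root $\lambda(\eta)$. Let $\vartheta\not\equiv0$ be smooth and compactly supported in this range, and set
\[
\psi=\chi(z)\int\vartheta(\eta)\,e^{\lambda(\eta)n^{2/3}t+i\eta n^{1/3}(z-1)}\,\hat\psi(\eta)\,d\eta.
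\]
For $t\le t_k$ and $|z-1|\ge1/2$, integration by parts in $\eta$ shows that the integral and its derivatives are $O((n|z-1|)^{-\infty})$. This gives the first bound in \eqref{quasi}; the second is immediate. On $[\frac12,\frac32]$ we have $k_0\cdot v=k_0\cdot\p_t\psi+O(n^{-\infty})$. By Plancherel's theorem,
\[
\|v(t)\|_{L^2(0,2)}\ge C^{-1}n^{1/2}e^{\lambda_-n^{2/3}t},\qquad\lambda_-=\min_{\operatorname{supp}\vartheta}\lambda>0.
\]
This proves \eqref{quasi}, and hence part (i) for these laws.

For part (ii), fix a small $\lambda>0$. The left side of \eqref{disper} is a strictly convex quartic in $\eta$ which takes negative values. It has two simple real roots and one root with $\operatorname{Im}\eta>0$, all nonzero. The three corresponding solutions are bounded in $z>0$, and a nontrivial combination $\psi$ of them vanishes at $z=0$. The function $v$ in \eqref{disp} is then bounded in $z$ and vanishes at $z=0$. It is nonzero, because $k_0\cdot v=\lambda k_0\cdot\psi\not\equiv0$. Scaling gives (ii).

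\subsection{Collinear laws}

Take $\rho_*=1$, and take $U$, $k$ and $\psi$ parallel to $e_1$. Since $S(1,ye_1)=S_*(y)e_1$ with $S_*'>0$, the problem reduces to $d=1$. For a small $\epsilon>0$, let $P=-\epsilon$ and define $U_0$ on $[0,2]$ by $S_*(U_0')=\epsilon(1-z)$ and $U_0(0)=0$. With $\nu_0=S_*'(0)$, we have $U_0'(1)=0$ and $U_0''(1)=-\epsilon/\nu_0$. For $k>0$, put
\[
h^4=\frac{\nu_0^2}{\epsilon k},\qquad\xi=\frac{z-1}h,\qquad\psi=\chi(z)\,e^{(\lambda\sqrt{\epsilon k}-ikU_0(1))t}\,\Psi(\xi).
\]
Apart from the cutoff and the exponential, $\cM_k\psi$ equals $\epsilon k$ times
\begin{equation}\label{inner}
\Delta^2\Psi-\big(\nu((\Delta\Psi)'+\Delta'\Psi)\big)'-\nu\Delta''\Psi,
\end{equation}
where
\[
\nu=\frac{S_*'(U_0'(1+h\xi))}{\nu_0},\qquad\Delta=\lambda+\frac{i\nu_0}{\epsilon h^2}\big(U_0(1+h\xi)-U_0(1)\big).
\]
The Taylor expansion of \eqref{inner} in $h$ is $\sum_jh^jL_j(\lambda)\Psi$, and the coefficients of each $L_j$ are polynomials in $\xi$ and $\lambda$. At $h=0$ we have $\nu=1$ and $\Delta=\lambda-i\xi^2/2$; from now on $\Delta$ denotes this function. A direct computation gives
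\[
L_0(\lambda)(\Delta^{-2}G)=\mathcal K(\lambda)G:=-\Big(\frac{G'}\Delta\Big)'+G+\frac{iG}{\Delta^2}.
\]
This is the inner problem of \cite{GVD}, which was solved explicitly by De Anna and Kortum \cite{DK1}. We need only the following solution, which is checked by substitution:
\[
\lambda_0=\frac{1-i}2,\qquad\Delta=\lambda_0(1+\lambda_0\xi^2),\qquad G_0=e^{-\lambda_0\xi^2/2},\qquad\Psi_0=\Delta^{-2}G_0.
\]

We continue it to all orders in $h$. Let $\mathcal P$ be the space of products $G_0p$, where all derivatives of $p$ have polynomial growth. Each $L_j$ preserves $\mathcal P$. If $F\in\mathcal P$ and $\int G_0F\,d\xi=0$, then $\mathcal K(\lambda_0)(G_0p)=F$ is solved by
\[
p'=\Delta G_0^{-2}\int_\xi^\infty G_0F=-\Delta G_0^{-2}\int_{-\infty}^\xi G_0F,
\]
and $G_0p\in\mathcal P$ because $\operatorname{Re}\lambda_0>0$. Next, since $\mathcal K$ is formally symmetric,
\begin{align*}
\int G_0\,\p_\lambda L_0(\lambda_0)\Psi_0\,d\xi&=-\int\Big(\frac{(G_0')^2}{\Delta^2}+\frac{2iG_0^2}{\Delta^3}\Big)d\xi\\
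&=\lambda_0^{-3/2}\int_\R e^{-y^2}\Big(\frac4{(1+y^2)^3}-\frac{y^2}{(1+y^2)^2}\Big)dy.
\end{align*}
Here we put $y=\lambda_0^{1/2}\xi$ and rotated the contour by $\pi/8$, crossing no pole. As $1+y^2\le e^{y^2}$, the last integral is at least $2\sqrt\pi-\sqrt\pi/4>0$.

At order $h^j$ the equation has the form
\[
L_0(\lambda_0)\Psi_j+\lambda_j\,\p_\lambda L_0(\lambda_0)\Psi_0=F_j\in\mathcal P,
\]
where $F_j$ is determined by the previous terms. By the two facts above, we can choose $\lambda_j$ so that it has a solution $\Psi_j\in\mathcal P$.

Take $\lambda=\sum_{j\le n}h^j\lambda_j$ and $\Psi=\sum_{j\le n}h^j\Psi_j$. On $[0,t_k]$ the exponential in $\psi$ is at most $k^{\ell\sqrt\epsilon}$ for large $k$. Thus $\|\cM_k\psi\|_{W^{m,\infty}}\le Ck^{1+\ell\sqrt\epsilon}h^{n+1-m}$, which is bounded if $n$ is large in terms of $m$ and $\ell$. The second bound in \eqref{quasi} is again immediate. Finally, for bounded $\xi$,
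\[
|v|=\sqrt{\epsilon k}\,e^{\operatorname{Re}\lambda\sqrt{\epsilon k}\,t}\,\Big|\Delta\Psi_0+\Delta'\int_{-\infty}^\xi\Psi_0+O(h)\Big|.
\]
The leading term inside the modulus equals $1/\lambda_0$ at $\xi=0$, and $\operatorname{Re}\lambda\ge1/4$ for small $h$. Hence $\|v(t)\|_{L^2(0,2)}\ge C^{-1}e^{\sqrt{\epsilon k}\,t/4}$. This gives \eqref{quasi} with $c_*=\sqrt\epsilon/8$, and completes the proof of Theorem \ref{sharp}.\qed

\appendix
\section{Proof of Lemma \ref{oned}}

We first consider $Lf=F$ without Gevrey weights, with zero initial and boundary values and with $x$ as a parameter. Since $\Lambda$ is Lipschitz in $z$, the energy estimate shows that there is at most one weak solution.

\medskip
\noindent{\bf The estimate in $X_2$.} Testing with $-\p_z(\theta^2\p_zf)$ gives the a priori bound
\begin{equation}\label{a1}
\|(\p_tf,\p_z^2f)\|_{X_2}+\|\p_zf\|_{X_\infty}\le C\|F\|_{X_2}.
\end{equation}
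The method of continuity, starting from the heat operator, gives a solution with this bound. It coincides with the weak solution.

\medskip
\noindent{\bf The estimate in $\cC$.} We use the following result \cite[Proposition 2.1.11 and Theorem 4.3.1]{Lun}. Let $\mathcal A$ be a closed operator in a Banach space $\mathcal X$, not necessarily densely defined, such that $\|(\lambda-\mathcal A)^{-1}\|\le C_0/|\lambda|$ for $\operatorname{Re}\lambda\ge C_0$. Let $T\le1$, $F\in C^{1/4}([0,T];\mathcal X)$ and $F(0)=0$. Then $f'=\mathcal Af+F$, $f(0)=0$, has a solution with $\|(f',\mathcal Af)\|_{C^{1/4}}\le C\|F\|_{C^{1/4}}$, where $C$ depends only on $C_0$.

We apply it to $\mathcal A=\Lambda(0,x,z)\p_z^2$ in $\mathcal X=L^\infty(0,\infty)$, with the Dirichlet condition. To check the resolvent bound, let $\varphi=\exp(-\epsilon|\lambda|^{1/2}|z-z_0|)$, test $\lambda f-\mathcal Af=F$ with $\varphi^2\bar f$, and take real and imaginary parts. For $\epsilon$ small and $\operatorname{Re}\lambda$ large, depending on $K$, we get
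\[
|\lambda|\|\varphi f\|_{L^2}+|\lambda|^{1/2}\|\varphi\p_zf\|_{L^2}\le C\|\varphi F\|_{L^2}\le C|\lambda|^{-1/4}\|F\|_{L^\infty}.
\]
Hence $|f(z_0)|^2\le2\|\varphi f\|_{L^2}\|\p_z(\varphi f)\|_{L^2}\le C|\lambda|^{-2}\|F\|_{L^\infty}^2$. Solvability follows from the Lax--Milgram lemma for compactly supported $F$, and then by truncation.

For functions that vanish at $t=0$ together with $\p_tf$, we have
\begin{gather*}
\|(\Lambda-\Lambda|_{t=0})\p_z^2f\|_\cC\le CT^{1/4}\|\p_z^2f\|_\cC,\\
\|\p_zf\|_\cC\le C\|f\|_\cC^{1/2}\|\p_z^2f\|_\cC^{1/2},\qquad\|f\|_\cC\le2T^{3/4}\|\p_tf\|_\cC.
\end{gather*}
So for $T\le T_0$ the operator $L$ is a small perturbation of $\p_t-\mathcal A$. If $F\in\cC$ vanishes at $t=0$, a Neumann series gives a solution with
\begin{equation}\label{a2}
\|(\p_tf,\p_zf,\p_z^2f)\|_\cC\le C\|F\|_\cC,
\end{equation}
and these three functions vanish at $t=0$. Again it coincides with the weak solution.

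\medskip
\noindent{\bf Summation.} Let $B=X_2$ or $\cC$. We have $Lf_\al=(Lf)_\al-\beta|\al|f_\al+h^\al$, where $h^\al$ involves only $Z^\gamma\p_zf$ and $Z^\gamma\p_z^2f$ with $|\gamma|<|\al|$. By induction on $|\al|$, the estimate \eqref{a1} or \eqref{a2} applies to each $f_\al$. By \eqref{com1} and \eqref{com3},
\[
\Sigma_n(h^\al)\le C\delta\|(\p_zf,\p_z^2f)\|^{(n-1)}_{B,s}.
\]
Multiply by $\ja^s$, sum over $|\al|\le n$, absorb this term, and let $n\to\infty$. This proves \eqref{mr1} and \eqref{mr2}.\qed

\end{document}
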